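\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\stage}[1]{\par\medskip\noindent\textbf{Stage #1.}\ }

\title{On the Computability of the Genus of Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the genus of a regular language: the least genus of an orientable surface on which some deterministic automaton for the language can be drawn without crossings. Bonfante and Deloup conjectured that this number is computable. We refute the conjecture by showing that, for every fixed $g\ge 1$, it is undecidable whether a regular language has genus at most $g$. In particular, it is undecidable whether a digraph has a finite directed emulator in the torus, and there is no computable bound on the number of states needed to attain the genus of a language.
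\end{abstract}

\section{Introduction}\label{sec:intro}

A finite automaton is usually presented by a drawing, and one may ask whether the drawing can be made without crossings. The answer depends on the automaton as well as on its language, since duplicating states may remove crossings. Book and Chandra~\cite{BC76} showed that every regular language has a planar nondeterministic automaton, but that some have no planar \emph{deterministic} automaton. They asked whether the latter languages can be recognized effectively. More generally, the \emph{genus} of a regular language is the least genus of a closed orientable surface in which some deterministic automaton for it embeds. This invariant was introduced by Bonfante and Deloup~\cite{BD18}, who proved that it takes arbitrarily large values.

The genus is hard to determine because it need not be attained by the minimal automaton: exponentially many additional states may be required~\cite{BD19}. Bonfante and Deloup nevertheless conjectured that it is computable~\cite[Conjecture~1]{BD19}, and proved this for languages whose minimal automata have no short cycles. They restated the conjecture in~\cite{BD21}, noting that no upper bound on the required number of states was known.

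The problem has a graph-theoretic form. The genus of a language is the least genus of a \emph{directed emulator} of its minimal automaton~\cite{BD19,BD21}; the latter paper credits Kuperberg with an earlier equivalence of this kind in the planar case. Undirected emulators and covers have been studied extensively in connection with Negami's conjecture (see~\cite{Hl10,BDT24}). The graphs having a finite undirected emulator in a fixed surface form a minor-closed class, so they can be recognized by the theorems of Robertson and Seymour~\cite{RS95,RS04}. A directed analogue of this argument was proposed in~\cite{BD21} as a route to the conjecture.

We show that the conjecture is false: for every fixed $g\ge1$, the languages of genus at most $g$ form an r.e.-complete set. The obstacle to such a result is that the definition of an emulator contains neither prohibitions nor alternatives. It says only that each vertex has neighbours of certain colours, so both must be supplied by the surface. Prohibitions come from non-planarity, a device also used in~\cite{KNPZ11} to prove the undecidability of connectedness constraints. Alternatives come from arranging the requirements of a vertex in a circle, which any drawing must cut at a place of its choice. Each cut takes up some room, and Euler's formula leaves only just enough.

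Sec.~\ref{sec:prelim} introduces emulators and the form of Euler's formula that we need. Sec.~\ref{sec:maps} translates the periodic tiling problem into a problem about maps on the torus. Sec.~\ref{sec:digraph} constructs a digraph and turns such maps into emulators of it. Sec.~\ref{sec:undec} shows that every toroidal emulator of this digraph yields such a map, and derives the main theorem. We do not settle the planar case, which is discussed in Sec.~\ref{sec:concl}. The coding of tiles by integers is given in the appendix.

\section{Automata and Emulators}\label{sec:prelim}

Let $G$ be a finite, strongly connected digraph with at least two vertices and without loops or multiple arcs. We call its vertices \emph{colours}. A (directed) \emph{emulator} of $G$ is a non-empty finite simple graph $H$ with a colour on each vertex, such that, for each arc $c\to c'$ of $G$, every vertex of colour $c$ has a neighbour of colour $c'$. We fix one such neighbour as the \emph{$c'$-child} of the vertex, and discard all edges that do not join a parent to a child. A vertex may have many parents. We write $\#c$ for the number of vertices of colour $c$.

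Fix a colour $a$, and let $L(G)$ be the set of walks in $G$ starting at $a$, viewed as words over the alphabet of arcs. The following is a special case of the equivalence in~\cite{BD19,BD21}.

\begin{lemma}\label{lem:language}
The genus of $L(G)$ is the least genus of an emulator of $G$.
\end{lemma}
\begin{proof}
The non-empty residuals of $L(G)$ are the sets of walks from the various colours, and these are pairwise distinct. Thus the accessible and co-accessible states of a deterministic automaton for $L(G)$, coloured by their residuals, form an emulator. Conversely, an emulator becomes an automaton for $L(G)$ if every state is accepting, some $a$-vertex is initial, and the arc $c\to c'$ takes each $c$-vertex to its $c'$-child. To make the automaton complete, give each state a private sink. This does not change the genus.
\end{proof}

A \emph{network} in a closed connected surface $\Sigma$ consists of finitely many disjoint compact connected subsurfaces, called \emph{terminals}, points outside them, called \emph{nodes}, and non-crossing \emph{links} from nodes to terminals. Points and trees serve as terminals after being thickened to discs. Every node must be linked to at least two terminals. Of any run of cyclically consecutive links from a node to the same terminal, we keep only one. The \emph{weight} of a node is the number of its remaining links minus~$2$. The \emph{regions} are the components of the complement of the resulting drawing.

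\begin{lemma}\label{lem:euler}
Suppose that no region is a disc whose boundary lies on a single terminal. Then the total weight of the nodes is at most $2\sum_T\chi(T)-2\chi(\Sigma)$, where $T$ ranges over the terminals. If equality holds, $\Sigma$ is the torus and all terminals are discs, then every region is a \emph{quadrilateral}: a disc whose boundary passes through nodes twice and through terminals twice.
\end{lemma}
\begin{proof}
Let there be $n$ nodes and $e$ links, and let $n_R$ be the number of angles at nodes in the region $R$. Then $\sum_R n_R=e$. A disc region has $n_R\ne0$ by hypothesis, and $n_R\neq1$ since consecutive links go to different terminals. Hence $\chi(R)\le n_R/2$ for every $R$, and
\[
\chi(\Sigma)=\sum_T\chi(T)+n-e+\sum_R\chi(R)\le\sum_T\chi(T)-\tfrac12(e-2n).
\]
The total weight is $e-2n$. In the case of equality, every region is a quadrilateral or an annulus with $n_R=0$. Such an annulus would form a sphere together with two disc terminals.
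\end{proof}

\section{From Tilings to Maps on the Torus}\label{sec:maps}

A \emph{lane system} is a non-empty list of integer triples $(\alpha_k,\beta_k,\gamma_k)$, $0\le k<K$, with $\alpha_k+\beta_k+\gamma_k=0$. The indices $k$ are called \emph{lanes}. Consider a $6$-regular triangulation of the oriented torus, with loops and multiple edges allowed. An assignment of lanes to its darts (directed edges) is \emph{balanced} if
\begin{itemize}\itemsep=0pt
\item[--] at each vertex, the $\alpha$-values of the six outgoing darts sum to $0$;
\item[--] for each triangle, the $\beta$-values of the three darts having it on their left and the $\gamma$-values of the three darts having it on their right together sum to $0$.
\end{itemize}
The system is \emph{solvable} if some such triangulation has a balanced assignment.

\begin{lemma}\label{lem:lanes}
Solvability of lane systems is r.e.-hard.
\end{lemma}

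The proof, a reduction from the periodic tiling problem, is in Appendix~\ref{app:tiles}. From now on we fix a lane system. Let $M\ge1$ bound the absolute values of its entries, and put
\[
\Lambda=3M+1,\qquad D=\Lambda(K-1)+M.
\]
For a large even number $q>2D$, put
\[
t=3q/2+1,\qquad m=3q+6=2(t+2),\qquad m'=3q-6D.
\]
We call $0,\dots,t$ \emph{steps}. Some steps are designated as \emph{slots}; they are at distance at least $4$ from one another and from $0$, $q$ and $t$. Each slot is \emph{marked} for certain lanes. There are five kinds:
\begin{itemize}\itemsep=0pt
\item[--] for each $\kappa$ with $0\le\kappa<K-1$, there are $\Lambda$ even \emph{opening} slots, marked for the lanes $k\le\kappa$;
\item[--] there are $D+M$ odd slots below $q$, the $i$th marked for the lanes with $i\le D+\alpha_k$;
\item[--] there are $2M$ even slots, the $i$th marked for the lanes with $i\le M+\beta_k$;
\item[--] there are $D+M+1$ odd slots above $q$, the $i$th marked for the lanes with $i\le D+1+\gamma_k$;
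\item[--] for each $\kappa$ with $0\le\kappa<K-1$, there are $\Lambda$ even \emph{closing} slots, marked for the lanes $k>\kappa$.
\end{itemize}
We take $q$ large enough to place the five kinds in this order. For $0<j<t$, let $\sigma(j,k)$ be the sign $-$ if $j=q\pm1$ or $j$ is a slot marked for $k$, and $+$ otherwise.

An \emph{arm map} is a graph cellularly embedded in the torus, with the following structure (Fig.~\ref{fig:arm}).
\begin{itemize}\itemsep=1pt
\item[(A1)] The vertices are partitioned into \emph{arms} $a_0,\dots,a_t$. An arm has edges $E_j=a_{j-1}a_j$ for $1\le j\le t$. An edge $E_0$ joins $a_0$ to the vertex $a_q$ of some arm, each $a_q$ being used in this way exactly once. An edge $E_{t+1}$ joins $a_t$ to the last vertex of another arm, its \emph{partner}, with which this edge is shared. There are no other edges.
\item[(A2)] At $a_j$, the end of $E_j$ is called \emph{heavy} and the end of $E_{j+1}$ \emph{light}. The third edge-end at $a_q$ is \emph{idle}. At each vertex, one angle formed by the heavy and light ends is \emph{wrapped}. The wrapped angles at the two ends of each of $E_1,\dots,E_{t+1}$ lie on opposite sides of that edge.
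\item[(A3)] Each arm has lanes $k_1\le\dots\le k_{t-1}$ and signs $\sigma_0,\dots,\sigma_t$, where $\sigma_0=+$ and $\sigma_j=\sigma(j,k_j)$ for $0<j<t$.
\end{itemize}
Label the sides of $E_{j+1}$ and $E_j$ that border the wrapped angle at $a_j$ with $\sigma_j$ and $-\sigma_j$, respectively. Label the remaining side of $E_0$ with $+$. Each side of each edge now has one label, so each face carries a cyclic word of signs. A \emph{gap} is the stretch between two consecutive pluses; it is \emph{full} if it contains a minus.

The map is \emph{good} if every face has at least $m$ pluses and at least $m'$ full gaps. It is \emph{standard} if both bounds are exact, the lanes on each arm are all equal, and partners have opposite signs $\sigma_t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=10mm,y=8mm,>=latex]
\draw (-1,0)--(11.7,0);
\foreach \i in {0,...,11} {\fill (\i,0) circle (1.6pt);}
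\foreach \i in {0,2,4,6,8,10} {\draw[thick] (\i,0) ++(2.5mm,0) arc (0:180:2.5mm);}
\foreach \i in {1,3,5,7,9,11} {\draw[thick] (\i,0) ++(2.5mm,0) arc (0:-180:2.5mm);}
\draw (4,0)--(4,-1.3);
\draw (11,0)--(11,1.5);
\node at (-0.7,0.3) {\small $E_0$};
\node at (0,0.62) {\small $a_0$};
\node at (4,0.62) {\small $a_q$};
\node at (7,0.4) {\small $a_t$};
\node at (8,-0.45) {\small $a'_t$};
\node at (11,-0.7) {\small $a'_q$};
\draw[->,dashed] (-1,1.15)--(10.8,1.15) node[midway,above] {\small long strand};
\draw[->,dashed] (-1,-0.75)--(3.8,-0.75) node[midway,below] {\small short strand};
\end{tikzpicture}
\caption{An arm and part of its partner. Semicircles indicate wrapped angles.}
\label{fig:arm}
\end{figure}

\begin{lemma}\label{lem:maps}
If the lane system is solvable, there is a standard arm map. If there is a good arm map, the lane system is solvable.
\end{lemma}
\begin{proof}
For an arm, count the slots $j$ with $\sigma_j=-$. Let $A$ of them be odd and below $q$, let $B$ be even, and let $C$ be odd and above $q$. An arm with constant lane $k$ has
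\begin{equation}\label{eq:ABC}
(A,B,C)=(D+\alpha_k,\ D+\beta_k,\ D+1+\gamma_k).
\end{equation}
We claim that every arm has $A+B+C\ge3D+1$, with equality only if~\eqref{eq:ABC} holds for some $k$. Let $k\le k'$ be its lanes at the first and last slots of the three middle kinds. The opening and closing slots contribute at least $\Lambda(K-1-k)+\Lambda k'$. If $k<k'$, the total is therefore at least $\Lambda K+(D-M)+(D+1-M)=3D+2$. If $k=k'$, the middle slots contribute exactly as for the constant lane $k$, and the claim follows.

The wrapped angles of an arm alternate between its \emph{even} side and its \emph{odd} side, according to the parity of the step. Its \emph{short strand} runs along the odd side of $E_0,\dots,E_q$. Its \emph{long strand} runs along the whole even side, and then backwards along the odd side of the partner as far as the partner's vertex $a_q$. At each $a_q$, one strand of each kind ends and one of each kind begins. Every face boundary is a cyclic concatenation of strands.

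Call two adjacent minuses a \emph{clash}. The number of full gaps in a face is the number of minuses less the number of clashes. Within a strand, a clash occurs exactly between the wrapped angles of steps $j$ and $j+2$ of an arm with $\sigma_j=-$ and $\sigma_{j+2}=+$. None occurs between partners, since $\sigma_{t-1}=+$. Writing $C'$ for the partner's value of $C$, we obtain:
\[
\begin{array}{l|ccccc}
 &\text{pluses}&\text{minuses}&\text{clashes}&\text{first sign}&\text{last sign}\\\hline
\text{short strand}&q/2+1&q/2&A&+&-\\
\text{long strand}&q+2&q+2&B+C'+1&-&+
\end{array}
\]
The last signs and the one additional clash come from $\sigma_{q\pm1}=-$. A further clash occurs wherever a short strand is followed by a long one. If~\eqref{eq:ABC} holds on all arms, then a face made of six short strands has $m$ pluses and $m'-\sum\alpha$ full gaps. A face made of three long strands has $m$ pluses and $m'-\sum\beta-\sum\gamma$ full gaps, where the $\gamma$-values are those of the three partners.

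Given a balanced assignment, replace each vertex of the triangulation by a cycle of six paths $E_0,\dots,E_q$, and each edge by a path $a_q,\dots,a_t,a'_t,\dots,a'_q$. Arms then correspond to darts. Direct the cycles so that the even side of each arm is on the left of its dart. Give each arm the lane of its dart, and give partners opposite signs $\sigma_t$. By the preceding counts, the resulting arm map is standard.

Conversely, take a good arm map with $S$ arms. By Euler's formula it has $S/2$ faces. It has $(t+2)S=mS/2$ pluses, so each face has exactly $m$. Let $w$ be the number of places where a short strand is followed by a long one. Counting full gaps gives
\[
\sum_{\text{arms}}(3q/2+1-A-B-C)-w\ \ge\ m'S/2\ =\ (3q/2-3D)S.
\]
By the claim, $w=0$, every arm satisfies~\eqref{eq:ABC} for some $k$, and every face has exactly $m'$ full gaps. Each face thus consists of six short strands or three long ones.

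The faces of the first kind are bounded by disjoint cycles. Contracting them yields a $6$-regular triangulation whose darts correspond to the arms. The long strands direct the boundaries of its triangles, in opposite directions along each edge. So we can orient the torus with each long strand on the left of its dart. The lanes supplied by~\eqref{eq:ABC} then form a balanced assignment.
\end{proof}

\section{A Digraph for Arm Maps}\label{sec:digraph}

Let $N=tK+1$. We call $1,\dots,N$ \emph{levels}, and arrange $2N$ signed \emph{positions} on a circle, in the order
\[
+1,\ +2,\ \dots,\ +N,\ -N,\ \dots,\ -2,\ -1.
\]
For $0<j<t$ and a lane $k$, let $J(j,k)$ be the interval of levels from $(j-1)K+k+2$ to $jK+k+1$. The sets of positions $\sigma(j,k)J(j,k)$ are the \emph{hinges} of step $j$. The hinges of step $0$ are $\{+1\}$ and $\{-1\}$, and those of step $t$ are $\{+N\}$ and $\{-N\}$. Put $\ell_j=jK+1$, and call the positions $\pm\ell_j$ \emph{pivots}. A hinge of step $j$ contains exactly one pivot, and this pivot has level $\ell_j$. Note also that
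\begin{equation}\label{eq:mono}
\max J(j-1,k)<\min J(j,k')\quad\Longleftrightarrow\quad k\le k'.
\end{equation}

No hinge contains another, so the hinges are cyclically ordered. A \emph{block} is the interval of the circle from the first position of a hinge to the last position of the next. Consecutive blocks share a hinge, and every other block has a position outside their union. One block is $\{-1,+1\}$. There are four pairwise disjoint blocks: $\{-1,+1\}$, $\{+N,-N\}$, and those beginning with $+J(1,0)$ and $+J(t-2,0)$.

The digraph $G$ has the following colours:
\begin{itemize}\itemsep=0pt
\item[--] $a$, whose vertices we call \emph{hubs};
\item[--] $[X]$, for each non-empty interval $X$ contained in a block, whose vertices we call \emph{cones};
\item[--] $y_i^+$ and $y_i^-$, for $1\le i\le 2N$, whose vertices we call \emph{rungs};
\item[--] $x_0,\dots,x_{2N}$, \ $z_1,\dots,z_{2N}$, \ $d_1,d_2$, \ $e_1,e_2$, \ $r$, \ $s_1,\dots,s_{2m}$.
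\end{itemize}
We write $h$ for $x_{2N}$, $u$ for $[\{-1,+1\}]$, and $[p]$ for $[\{p\}]$. The \emph{rung colours of} a position $\sigma\ell$ are $y^\sigma_{2\ell-1}$ and $y^\sigma_{2\ell}$. Put $\iota=2\ell_q-1$. The arcs of $G$ are:
\begin{align*}
&x_i\to z_i,\,z_{i+1}\quad(0<i<2N), && z_i\to x_{i-1},\,x_i,\,a, && y_i^\sigma\to x_{i-1},\,x_i,\\
&a\to[X]\quad(X\text{ a block}), && [X]\to[X'],\,[X'']\quad(|X|\ge2), && [\sigma\ell]\to y^\sigma_{2\ell-1},\,y^\sigma_{2\ell},\\
&a\to e_1,\,e_2, && e_n\to z_\iota,\,x_\iota,\\
&h\to d_1,\,d_2,\,y^+_{2N},\,y^-_{2N}, && d_n\to z_{2N},\,a, && y^\sigma_{2N}\to[\sigma N]\to a,\\
&x_0\to r,\,y_1^+, && y_1^+\to[+1]\to a,\\
&r\to s_1,\dots,s_{2m}, && s_n\to x_0,\,u\quad(n\le2m'), && s_n\to x_0,\,a\quad(n>2m').
\end{align*}
Here $X'$ and $X''$ are $X$ without its first and without its last position. The digraph is strongly connected, and it is computable from the lane system. The colours $a$, $h$ and $r$ stand for the vertices, edges and faces of an arm map.

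\begin{lemma}\label{lem:build}
If there is a standard arm map, then $G$ has an emulator in the torus.
\end{lemma}
\begin{proof}
Put a hub at each vertex of the map, an $h$-vertex at the midpoint of each edge, and an $r$-vertex in each face. The edges of the map serve only as a guide. From each $h$-vertex, draw into each of the two adjacent faces a \emph{spine}: a path coloured $x_{2N},z_{2N},x_{2N-1},\dots,x_1,z_1$. A hub is thus surrounded by two spines for each incident edge.

Assign to the hub $a_j$ of an arm with lane $k$ the hinge $\sigma J$, where $\sigma=\sigma_j$, and $J$ is $\{1\}$, $J(j,k)$ or $\{N\}$ according as $j=0$, $0<j<t$ or $j=t$. Cut the circle of positions open at this hinge, repeating the hinge at both ends. This gives a sequence in three parts,
\[
\sigma\max J,\dots,\sigma1;\qquad -\sigma1,\dots,-\sigma N;\qquad \sigma N,\dots,\sigma\min J,
\]
in which every block occurs once as a segment. Lay the first two parts along the spines of the light and heavy edge, respectively, that border the wrapped angle. Lay the third along the other spine of the heavy edge. To lay a position means to draw its two rungs on the hub's side of the spine, each $y_i^\pm$ being joined to $x_{i-1}$ and $x_i$. By (A2) and~\eqref{eq:mono}, no level of a spine is used twice. Each level $\ell_j$ is used on every spine, and the sign at level $1$ is the label of the corresponding edge-side.

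Over the sequence, draw one cone for each segment lying within the occurrence of a block, arranged by length as in Pascal's triangle. The blocks are the maximal segments, and we join their cones to the hub. No block contains $+1$ or $\pm N$ except as an end, so the cones $[+1]$ and $[\pm N]$ can be joined to the hub as well.

The parts of the spines not covered by a hub's sequence remain visible from that hub. Join each $z_i$ to a hub on a side where it has no rung. The sequence of $a_j$ uses level $\ell_q$ twice, or three times if $j=q$. So every hub has at least two spines on which it does not use this level. Next to the edges from $z_\iota$ to the hub on two such spines, insert an $e_1$-vertex and an $e_2$-vertex. Likewise, next to the two edges from $z_{2N}$ to hubs at each $h$-vertex, insert a $d_1$-vertex and a $d_2$-vertex. The two rungs adjacent to an $h$-vertex have opposite signs; on $E_{t+1}$ this is because partners have opposite signs $\sigma_t$.

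It remains to complete the drawing in each face. For each spine labelled $+$, add an $x_0$-vertex joined to $r$ and to the $z_1$- and $y_1^+$-vertices of that spine. Choose an angle of the face in each gap. In a full gap choose a wrapped angle; any other gap has just one angle, which is not wrapped. Join the $z_1$- and $y_1^-$-vertices of each spine inside the gap to the $x_0$-vertex that bounds the gap on their side of the chosen angle.

Each gap now has a face incident with $r$, with both of these $x_0$-vertices, and with a $u$-vertex if the gap is full or a hub if it is not. Insert two $s$-vertices in this face, each joined to $r$, to one of the $x_0$-vertices, and to that $u$-vertex or hub. There are $m'$ full gaps and $m-m'$ others, so we can use each of $s_1,\dots,s_{2m}$ once. Every vertex now has all its required neighbours.
\end{proof}

\section{Undecidability in the Torus}\label{sec:undec}

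We now show that an arbitrary toroidal emulator of $G$ gives rise to a good arm map. Let $H$ be such an emulator with as few vertices as possible. Then
\begin{itemize}\itemsep=0pt
\item[(M1)] every vertex has a parent;
\item[(M2)] no two vertices of the same colour lie on a common face.
\end{itemize}
Otherwise we could delete a vertex, or identify two vertices across a face. These are the only consequences of minimality that we use. The argument has five stages.

\stage{1}
We first show that each hub must cut its circle of blocks. Let $H^\circ$ be $H$ without its hubs and cones. From every vertex of $H^\circ$, some path of children in $H^\circ$ leads to an $r$-vertex. A \emph{cell} is a face of $H^\circ$ containing a hub. A \emph{corner} of a cell is an angle of this face at a vertex of $H^\circ$, and it has the colour of that vertex.

Every cone lies in a cell. Indeed, by (M1), following parents through cones leads either to a hub or to a cone coloured $u$, $[+1]$ or $[\pm N]$, and from the latter a path of cones leads to a hub. By (M1) again, every rung is adjacent to a cone, and so has a corner in some cell.

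Let $p$ be a position in a block $X$. A \emph{descent} from a hub through $X$ to $p$ is a path of children that goes to the $[X]$-child of the hub, continues through cones whose intervals contain $p$, and ends at a rung of $p$. It arrives at a corner of the hub's cell. In particular, every cell has corners of all rung colours.

\begin{lemma}\label{lem:cut}
For every hub in a cell homeomorphic to a disc, there are consecutive blocks $X$ and $Y$ such that no descent through $X$ ends in the same corner as a descent through $Y$.
\end{lemma}
\begin{proof}
Consider the cyclic order at the hub of the edges to its block children and to its $e_1$-child. Because of the last edge, some consecutive blocks $X$, $Y$ have edges that are not adjacent in this order.

Suppose that descents through $X$ and $Y$ end in the same corner. They contain a simple closed curve through the hub that meets the boundary of the cell in at most that corner. One of the other edges considered starts inside this curve. It leads either to an $e_1$-corner or to a block with a position outside $X\cup Y$, and a descent to that position avoids the curve. In both cases a corner of another colour is reached from inside the curve, which is impossible.
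\end{proof}

For each disc cell, choose a hub and such a pair of blocks. The step and the pivot of their common hinge will be called the \emph{step} and the \emph{pivot} of the cell. The cell has at least two corners of each rung colour of its pivot. Let $V$ be the number of disc cells, $V_j$ the number of those of step $j$, and $W$ the number of other cells. Put
\[
S=\#r+\#h-V.
\]

\stage{2}
Next we obtain four inequalities from Lemma~\ref{lem:euler}. In each network the cells, shrunk slightly away from $H^\circ$, are terminals. Their Euler characteristics sum to at most $V$. Every $r$-vertex also belongs to a terminal. This ensures the hypothesis of the lemma, since a disc outside a shrunken cell and bounded by it would contain a component of $H^\circ$.

Following children in the order $x_i,z_i,x_{i-1},\dots,x_0,r$ defines disjoint \emph{$r$-trees}, one for each $r$-vertex. Following them in the order $x_i,z_{i+1},x_{i+1},\dots,h$ defines \emph{$h$-trees}.

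For a level $\ell$, put $i=2\ell-1$ and define a network $\cN_\ell$ as follows. Its nodes are the vertices coloured $z_i$, $z_{i+1}$, $y_i^\pm$ or $y_{i+1}^\pm$. Its terminals are the cells, the $x_i$-vertices, the $r$-trees from colour $x_{i-1}$ downwards, and the $h$-trees from colour $x_{i+1}$ upwards. All edges from nodes to $x$-vertices are links. In addition, each $z$-node is linked to a cell along the edge to its hub, and each rung is linked to a cell through each of its corners.

The corners at a rung are separated from one another by edges of $H^\circ$, and these edges go to at least two terminals. So the weight of a rung is at least the number of its corners. A $z$-node is linked to a tree and to a cell, so its weight is at least the number of its $x_i$-neighbours. The $z$-nodes therefore have total weight at least $2\#x_i$. By Lemma~\ref{lem:euler}, the rungs of level $\ell$ have total weight at most $2(V+\#r+\#h)=4V+2S$.

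At level $\ell_j$, the rungs have at least $4(V+W)+2V_j$ corners. Hence
\begin{equation}\label{eq:1}
V_j+2W\le S\qquad(0\le j\le t).
\end{equation}
At level $1$, there are at least $\#y_1^+$ corners of colour $y_1^+$, at least $V$ of colour $y_1^-$, and at least $2V+V_0$ of colours $y_2^\pm$. Hence
\begin{equation}\label{eq:2}
\#y_1^+\le V+2S-V_0.
\end{equation}

For the third inequality, modify $\cN_{\ell_1}$. In the trees, attach each $x_0$-vertex to its $y_1^+$-child instead of its $r$-child. This gives $\#y_1^+$ trees in place of the $r$-trees. Make the $r$-vertices separate terminals, and add the $s$-vertices as nodes, with links along their edges. The weight of an $s$-node is at least the number of its parents, so these nodes have total weight at least $2m\#r$. Thus $2m\#r+4V+2V_1\le2(V+\#r+\#h+\#y_1^+)$, that is,
\begin{equation}\label{eq:3}
m\#r\le\#y_1^++S-V_1.
\end{equation}

Finally, take as nodes the vertices coloured $d_1$, $d_2$ or $y_{2N}^\pm$. Take as terminals the cells, the $h$-vertices, and the $r$-trees from colour $z_{2N}$ downwards. Link each node to its $h$-parents, to the tree of its $z_{2N}$- or $x_{2N-1}$-child, and to the cell of its hub or cone child. The total weight is at least $4\#h$, so $4\#h\le2(V+\#r+\#h)$, that is,
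\begin{equation}\label{eq:4}
S\le2\#r.
\end{equation}

Combining~\eqref{eq:1}--\eqref{eq:4} gives
\[
m\#r\ \le\ V-V_0-V_1+3S\ =\ \sum_{j=2}^tV_j+3S\ \le\ (t+2)S\ \le\ m\#r.
\]
So equality holds in \eqref{eq:2}, \eqref{eq:3} and~\eqref{eq:4}, all cells are discs, and $V_j=S$ for $j\ge2$. In particular,
\begin{equation}\label{eq:h}
V+\#r+\#h=2V+S=2\#h.
\end{equation}

\stage{3}
We now extract a map from $\cN_1$. As~\eqref{eq:2} is an equality, all regions of $\cN_1$ are quadrilaterals, and the lower bounds on weights used in deriving~\eqref{eq:2} are exact. Thus each $y_1^+$-vertex has weight $1$, each cell has exactly one $y_1^-$-corner, and the weight of each $z$-node is the number of its $x_1$-parents.

It follows that a $z$-node has one link to a tree and one to a cell, and that all its other links go to $x_1$-parents. By (M2), no two of the latter are consecutive, so there are at most two. A rung coloured $y_1^-$ or $y_2^\pm$ has degree $2$ in $H^\circ$, and so has one or two corners. Hence every node either has three links, going to a cell, an $x_1$-vertex and a tree, or has four links in one of the cyclic orders
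\[
(x_1,\ \text{tree},\ x_1,\ \text{cell}),\qquad(\text{cell},\ \text{tree},\ \text{cell},\ x_1).
\]
Split each node with four links into two nodes with three, by doubling its second and fourth links. Then draw in each quadrilateral the diagonal between its terminals. The diagonals triangulate the torus. Each triangle contains one node, and its vertices are a cell, an $x_1$-vertex and a tree.

A quadrilateral whose terminals are a cell and an $x_1$-vertex contains nothing of $H^\circ$. Indeed, all edges of $H^\circ$ at its nodes and at the $x_1$-vertex were links, and those discarded lie next to retained links to trees. Nor can it contain a whole component of $H^\circ$. Its diagonal therefore runs inside the cell, to an $x_1$-corner.

These diagonals, together with the shrunken cells and the $x_1$-vertices, cut the torus into discs, each containing exactly one tree. We call the discs \emph{$r$-chambers} and \emph{$h$-chambers}. The same diagonals divide the boundary of each cell into \emph{walls}, each facing one chamber. A chamber with $n$ walls consists of $2n$ triangles.

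We shall apply Lemma~\ref{lem:euler} within a single $h$-chamber. To do so, cap the chamber with a second disc to form a sphere, and join the occurrences of $x_1$-vertices on its boundary by a star in the cap. All paths of children leading towards $x_1$ then belong to one \emph{outer tree}, and the walls can be used as separate terminals.

Take as nodes the four children of the $h$-vertex, with links as for~\eqref{eq:4}. If their links use $n$ walls, then $4\le2(n+2)-4$, so $n\ge2$. Every $h$-chamber thus has at least four triangles.

Each $x_1$-vertex is adjacent in the triangulation to an $r$-tree and to an $h$-tree, so it too lies in at least four triangles. A triangulation of the torus has twice as many triangles as vertices. By~\eqref{eq:h}, this gives $4\#x_1\le2(2\#h+\#x_1)$, or $\#x_1\le2\#h$. The number of triangles in $h$-chambers is the total weight of the nodes coloured $z_2$ or $y_2^\pm$. Hence
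\[
4\#h\ \le\ \#x_1+2V+V_0\ \le\ 2\#h+2V+S\ =\ 4\#h.
\]
So $V_0=S$, every $h$-chamber has exactly two walls, and every $x_1$-vertex lies in exactly four triangles. Two of these four are in an $r$-chamber. One contains the $z_1$-child of the vertex, and the other contains a rung $y_1^\sigma$. We call $\sigma$ the \emph{sign} of the $x_1$-vertex.

We have obtained a map $\Gamma$ on the torus. Its vertices are the cells, its edges the $h$-chambers, and its faces the $r$-chambers. Its edge-ends are the $h$-walls, its angles are the $r$-walls, and its edge-sides are the $x_1$-vertices, labelled by their signs. The first and last corners of an $r$-wall, its \emph{ends}, are coloured $z_1$ or $y_1^\pm$. (They coincide at a $z_1$-node that was split.) We record four facts.
\begin{itemize}\itemsep=1pt
\item[(F1)] Every $h$-wall is joined to a hub by an edge from a $d$-vertex or by a path through a cone $[\pm N]$.
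\item[(F2)] For $\ell\ge2$, the two walls of an $h$-chamber together have at most four corners at rungs of level $\ell$.
\item[(F3)] An $h$-wall has at most two corners coloured $e_1$, $e_2$ or $y_\iota^\pm$.
\item[(F4)] At most two of the $s$-children of an $r$-vertex have their edges to cells in any one gap of its face.
\end{itemize}
Fact (F1) is the inequality $n\ge2$ above. For (F2), form $\cN_\ell$ in the capped chamber. Besides the $x_{2\ell-1}$-vertices, it has four terminals, so its rungs have total weight at most $2\cdot4-4$. For (F3), take as nodes the vertices at the corners in question. Take as terminals the wall, the outer tree from colour $z_\iota$ downwards, and the $h$-tree from colour $x_\iota$ upwards. The total weight is at most $2\cdot3-4$.

For (F4), the paths from the $r$-vertex through its $2m$ children to the walls cut its chamber into wedges. From each child, a path coloured $x_0,y_1^+,x_1$ leads to a plus on the boundary of one of the two adjacent wedges. So the face has a plus, and of three children in the same gap the middle one could not have such a path.

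By (F4), every face of $\Gamma$ has at least $m$ pluses. Hence $\#y_1^+\ge m\#r$, and equality in~\eqref{eq:3} gives $V_1\ge S$. Thus \eqref{eq:1} is an equality for every $j$, and so:
\begin{itemize}
\item[(F5)] A cell has exactly two corners of each rung colour of its own pivot, and exactly one corner of each rung colour of every other pivot.
\end{itemize}
As each cell has only one $y_1^-$-corner, the pivot of a cell of step $0$ is $+1$.

\stage{4}
We next describe the inside of a cell. It contains only one hub. For among four disjoint blocks, three contain a pivot other than that of the cell. By (F5), descents from two hubs through these blocks would meet in three corners, one for each block. Joining these corners to a point outside the disc would give a planar graph with a $K_{3,3}$ minor.

The cell has at least four corners coloured $e_1$, $e_2$ or $y_\iota^\pm$, and at least five if its step is $q$. By (F3), its degree in $\Gamma$ is at least $2$, and at least $3$ if its step is $q$.

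The descents through the block $\{-1,+1\}$ give a path coloured $y_1^+,[+1],u,[-1],y_1^-$ across the cell, which we call the \emph{wrap}. By (F1), all $h$-walls are on the same side of the wrap as the hub. The wrap therefore joins the two ends of a single $r$-wall, and we declare this angle of $\Gamma$ wrapped. Let $w^+$ and $w^-$ be the $h$-walls next to its $y_1^+$-end and its $y_1^-$-end. They are distinct. By (F5), all ends of the other $r$-walls are coloured $z_1$, except for one further $y_1^+$-corner if the step is $0$.

Cut the cell along the wrap, along the edge from the hub to its $u$-child, and along all edges from $z_1$-corners to the hub. Each piece contains at most one $h$-wall. List the blocks other than $\{-1,+1\}$ in order as $X_1,\dots,X_n$, with $+1\in X_1$ and $-1\in X_n$. The cones on descents through $X_i$, apart from those on the wrap, form a connected graph avoiding the cuts. They lie in a single piece, which is adjacent to the hub. So all descents through $X_i$ to levels at least $2$ end on one $h$-wall, and we say that $X_i$ \emph{lies on} this wall.

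By (F5), the descent through $X_n$ to colour $y_1^-$ meets the wrap, so $X_n$ lies on $w^-$. Likewise, $X_1$ lies on $w^+$ unless the step is $0$. Also by (F5), consecutive blocks in the list can lie on different walls only if their common hinge contains the pivot $p$ of the cell.

Suppose first that the step is $j>0$. The blocks containing $p$ are consecutive in the list. The first of them and all earlier blocks lie on $w^+$. The last of them and all later blocks lie on $w^-$. This accounts for both corners of each rung colour of $p$, so every block lies on $w^+$ or $w^-$. Choose $i$ such that $X_i$ lies on $w^+$ and $X_{i+1}$ on $w^-$, and let $\sigma J$ be their common hinge. It contains $p$, and so is a hinge of step $j$. The wall $w^+$ has corners for both rung colours of every position from $+2$ to the end of $\sigma J$. The wall $w^-$ has them for every position from the beginning of $\sigma J$ to $-2$.

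If the step is $0$, put $\sigma=+$ and $J=\{1\}$. All of $X_1,\dots,X_n$ then lie on $w^-$. By Lemma~\ref{lem:cut}, the descent through $X_1$ to colour $y_1^+$ ends in the second $y_1^+$-corner. This corner is therefore in the piece of $w^-$, so it is the end of the next $r$-wall adjacent to $w^-$.

In both cases, call $w^\sigma$ light, $w^{-\sigma}$ heavy, and all other $h$-walls idle. Define the \emph{load} of an $h$-wall at a level $\ell\ge2$ as half the number of its corners at rungs of that level. Its load at level $1$ is the number of $y_1^\pm$-corners among the two ends of $r$-walls adjacent to it. We have shown that:
\begin{itemize}\itemsep=0pt
\item[--] the light wall has load at least $1$ at all levels $\ell\le\max J$;
\item[--] the heavy wall has load at least $1$ at all levels, and at least $2$ at all levels $\ell\ge\min J$.
\end{itemize}

\stage{5}
Finally, we verify that $\Gamma$ is a good arm map. At each level, the loads of the two walls of an edge sum to at most $2$. This is (F2) for $\ell\ge2$, and for $\ell=1$ it holds because each $x_1$-vertex lies in just one $y_1^\pm$-triangle.

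At level $\ell_i$, the lower bounds just obtained for a cell of step $j$ are as follows:
\[
\begin{array}{l|ccc}
 & i<j & i=j & i>j\\\hline
\text{heavy wall}&1&2&2\\
\text{light wall}&1&1&0\\
\text{idle wall}&0&0&0
\end{array}
\]
Over all cells they sum to $2V+V_i=2V+S=2\#h$. So they sum to exactly $2$ on every edge, for every $i$. The only pairs of walls with this property are:
\begin{itemize}\itemsep=0pt
\item[--] an idle wall and a heavy wall of step $0$;
\item[--] a light wall of step $j-1$ and a heavy wall of step $j$;
\item[--] two light walls of step $t$.
\end{itemize}
The cells thus form arms, paired at their last vertices. There are $V_0=S$ idle walls, and each of the $V_q=S$ cells of step $q$ has at least one. So these cells have exactly one each, and the other cells have none. This proves (A1).

An $x_1$-vertex lies in only one $y_1^\pm$-triangle, so two wraps cannot end on the same side of an edge. This gives (A2).

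Give each cell the sign of its hinge $\sigma J$ from Stage~4 and, for $0<j<t$, the lane $k$ with $J=J(j,k)$. If $J$ and $J'$ belong to consecutive cells of an arm, then $\max J<\min J'$; otherwise the edge between them would have load at least $3$ at level $\min J'$. By~\eqref{eq:mono}, the lanes do not decrease, which is (A3). By the definition of light and heavy walls, the signs of the $x_1$-vertices are the labels prescribed in Sec.~\ref{sec:maps}.

We already know that every face has at least $m$ pluses. Consider an $s_n$-vertex with $n\le2m'$. It has a path through cones $u$ and $[-1]$ to the only $y_1^-$-corner of some cell. This path must enter the cell through the wrapped $r$-wall. For the ends of any other $r$-wall are joined to the hub, directly or through a cone $[+1]$, and these connections separate the wall from the $y_1^-$-corner. A wrapped angle lies in a full gap, so by (F4) every face has at least $m'$ full gaps. We have proved the first part of the following lemma.

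\begin{lemma}\label{lem:extract}
If $G$ has an emulator in the torus, there is a good arm map. Moreover, $G$ has no planar emulator.
\end{lemma}

For the second part, draw a smallest planar emulator on the sphere and add a handle inside one face. Properties (M1) and (M2) hold for this drawing. But the handle lies in a cell or in a region of $\cN_1$, and all of these were shown to be discs.

\begin{theorem}\label{thm:main}
For every fixed $g\ge1$, the problem of deciding whether the language of a given deterministic finite automaton has genus at most $g$ is r.e.-complete. In particular, the genus of a regular language is not computable.
\end{theorem}
\begin{proof}
The problem is r.e., since we can enumerate automata and test each for equivalence and for genus. By Lemmas~\ref{lem:language}, \ref{lem:maps}, \ref{lem:build} and~\ref{lem:extract}, the language $L(G)$ has genus $1$ if the lane system is solvable, and genus at least $2$ otherwise. With Lemma~\ref{lem:lanes}, this settles the case $g=1$.

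For general $g$, take copies $L_1,\dots,L_g$ of $L(G)$ over disjoint alphabets and new letters $b_1,\dots,b_g$, and put $L=b_1L_1\cup\dots\cup b_gL_g$. As in Lemma~\ref{lem:language}, any deterministic automaton for $L$ contains $g$ disjoint emulators of $G$. Conversely, $g$ emulators can be joined to a new initial state by one edge each. The genus of a graph is additive over its connected components and over its $2$-connected components~\cite{BHKY62}. So the genus of $L$ is $g$ times that of $L(G)$, and it is at most $g$ exactly when the lane system is solvable.
\end{proof}

The \emph{topological size} of a language is the least number of states of a deterministic automaton that attains its genus~\cite{BD19}. A computable bound on it would allow us to find the genus by exhaustive search. Thus:

\begin{corollary}
The topological size of a regular language is not bounded by any computable function of its minimal automaton.
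\end{corollary}

The same reduction, without Lemma~\ref{lem:language}, gives:

\begin{corollary}
It is undecidable whether a strongly connected digraph has a finite directed emulator in the torus.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We have shown that the genus of a regular language cannot be computed, and that it is undecidable even whether a language has a deterministic automaton on the torus. Directed emulators therefore behave quite differently from undirected ones. On an orientable surface of positive genus, their existence cannot be characterized by finitely many obstructions under any decidable containment relation.

Our argument does not answer the original question of Book and Chandra, which concerns genus~$0$. It relies on the vanishing of the Euler characteristic, which allows the inequalities of Stage~2 to be tight; on the sphere they cannot all hold. The alphabets of our languages also grow with the lane system, and we do not know whether the genus is computable over a fixed alphabet of two or more letters.

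\appendix

\section{Tiles as Lanes}\label{app:tiles}

We prove Lemma~\ref{lem:lanes}. It is r.e.-complete whether a finite non-empty set of Wang tiles admits a doubly periodic tiling of $\Z^2$~\cite{GK72}. Given such a set, take as lanes the tuples $\lambda=(c,d,\tau,\tau')$, where $c,d\in\Z/7\Z$, $d\ne0$, and $\tau,\tau'$ are tiles. For $d=1,-1,3,-3$ we require that $\tau'$ may be placed to the right of, to the left of, above, or below $\tau$, respectively. For $d=\pm2$ there is no condition. The \emph{reverse} of $\lambda$ is the lane $\bar\lambda=(c+d,-d,\tau',\tau)$.

In the free abelian group on symbols $\langle c,d,\tau\rangle$ and $\{\lambda,\bar\lambda\}$, put
\[
\alpha_\lambda=\langle c,d,\tau\rangle-\langle c,d/3,\tau\rangle,\qquad
\beta_\lambda=\{\lambda,\bar\lambda\}-\langle c,d,\tau\rangle,\qquad
\gamma_\lambda=\langle c,d/3,\tau\rangle-\{\lambda,\bar\lambda\}.
\]
These sum to $0$. As in the usual reductions to subset sum, replace the symbols by distinct powers of~$7$. A sum of six such values has coefficients between $-6$ and $6$, so it vanishes as an integer exactly when it vanishes formally.

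Suppose there is a doubly periodic tiling. Triangulate $\Z^2$ by adding the edges of direction $(-1,1)$, and give the point $(x,y)$ the residue $x+3y$ modulo $7$. The six darts at a point, in anticlockwise order, change the residue by $1,3,2,6,4,5$; each of these is three times the previous one. Label a dart with the residue of its tail, its difference of residues, and the tiles at its tail and head. All symbols then cancel around each vertex and each triangle. Passing to the quotient by a lattice of common periods of the tiles and residues gives a balanced assignment.

Conversely, take a balanced assignment. Since $3$ has multiplicative order $6$ modulo $7$, the equation at a vertex forces its six darts to have the same $c$, the same $\tau$, and all six values of $d$. So each vertex has a residue and a tile.

Fix a triangle, and call a dart \emph{left} or \emph{right} if it has the triangle on that side. Cancellation of the symbols $\langle c,d,\tau\rangle$ matches each left dart with entries $(c,d)$ to a right dart with entries $(c,3d)$. Cancellation of the other symbols matches each right dart to a left dart with the same or the reverse lane. Together these permute the three left darts by moves of the forms
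\[
(c,d)\mapsto(c,3d),\qquad(c,d)\mapsto(c+3d,4d).
\]
The only non-empty products of at most three factors $3$ or $4$ that equal $1$ modulo $7$ are $3\cdot3\cdot4$ and $4\cdot4\cdot4$. A cycle of the first type would change $c$ exactly once, which is impossible. So the left darts have entries $(c,d)$, $(c+3d,4d)$ and $(c+d,2d)$.

Thus the triangle on the left of any dart with entries $(c,d)$ has residues $c,c+d,c+3d$, and the next dart anticlockwise at its tail has entries $(c,3d)$. The triangle on its right therefore has residues $c,c+5d,c+d$. The head of the dart belongs to both triangles, so it has residue $c+d$. Only one edge of a triangle has a given pair of residues, so cancellation of $\{\lambda,\bar\lambda\}$ shows that opposite darts carry reverse lanes. In particular, $\tau'$ is the tile at the head.

The universal cover of a $6$-regular triangulation of the torus is the triangular lattice, with the deck group acting by translations. In the cover, a rotation through $60^\circ$ at a vertex multiplies $d$ by $3$, and reversal of a dart multiplies it by $-1=3^3$. Hence $d$ depends only on the direction of a dart. Take the directions with $d=1$ and $d=3$ as coordinate axes. The tiles at the vertices then form a doubly periodic tiling. \qed

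\end{document}
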